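# Infinitely many brake orbits in potential wells that are not homology balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seifert conjectured that a potential well homeomorphic to the $n$-ball contains at least $n$ brake orbits. We consider wells of arbitrary topology. We prove that a compact well that is not a mod 2 homology ball contains infinitely many geometrically distinct brake orbits. For $n=2$ there is no further hypothesis. For $n\ge3$ we assume a bound on nullities, which holds if the first $n-1$ iterates of each brake orbit are nondegenerate. When there are finitely many brake orbits and all their iterates are nondegenerate, we prove an exact formula for their number. It gives Seifert's lower bound $n$ for every nondegenerate well, with no assumption of convexity, symmetry or topology.

## 1. Introduction

Let $(M,g)$ be a smooth Riemannian manifold of dimension $n\ge2$, and let $E$ be a regular value of a smooth function $V$. A *potential well* is a compact connected component $\Omega$ of $\{V\le E\}$ with $\partial\Omega\neq\emptyset$. A *brake orbit* is a solution in $\Omega$ of
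$$\nabla_t\dot\gamma=-\nabla V(\gamma),\qquad \tfrac12|\dot\gamma|^2+V(\gamma)=E$$
that is at rest at two different times. It oscillates periodically between two distinct turning points on $\partial\Omega$. We count brake orbits by their images.

### Previous results

* Every well contains a brake orbit: Seifert [Se] for balls, and Bolotin [Bo], Gluck–Ziller [GZ] and Benci [Be] in general.
* Bolotin and Kozlov [BK] bounded the number of brake orbits below by the rank of $\pi_1(\Omega/\partial\Omega)$. Giambò, Giannoni and Piccione found two in $S^{n-1}\times[0,1]$ [GGP1], and gave examples in which only two join the two boundary components [GGP3]. Their Morse theory for the Jacobi metric [GGP2] was developed as a tool for such bounds.
* Seifert conjectured that a ball contains at least $n$ brake orbits; a nonresonant harmonic oscillator has exactly $n$. The conjecture was proved for even convex systems by Liu and Zhang [LZ1], and for $n=2$ in [GGP4]. The preprint [GGP5] announces a proof for all balls. For star-shaped energy levels the bound is known under nondegeneracy, index conditions and central symmetry; see [LX].
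* For $n=2$ there are infinitude results when the flow has a suitable global surface of section. Frauenfelder and Kang [FK] obtain two or infinitely many brake orbits on dynamically convex levels. Colin, Hryniewicz and Rechtman [CHR] treat Reeb flows with a $\partial$-strong Birkhoff section.

To my knowledge, no topological type of well of dimension $n\geq3$ was known to force infinitely many brake orbits for all nondegenerate systems. None was known to do so for all systems when $n=2$.

### New results

A *chord* $x=\gamma|_{[0,\tau]}$ is a piece of a brake orbit between two rest times. Its *multiplicity* $k\geq 1$ is the number of half-periods it contains. A brake orbit $\gamma$ has two chords $\gamma^k_\pm$ of each multiplicity, one starting at each turning point. Put
$$R\eta=\mathrm{Riem}(\eta,\dot\gamma)\dot\gamma+\nabla_\eta\nabla V,\qquad Q(\eta)=\int_0^\tau\big(|\eta'|^2-\langle R\eta,\eta\rangle\big)\,dt .$$
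Jacobi fields are the solutions of $\eta''+R\eta=0$. We use three invariants.

* The *nullity* $\nu(x)\le n-1$ is the dimension of the space of Jacobi fields with $\eta(0)\in T\partial\Omega$, $\eta'(0)=0$ and $\eta'(\tau)\in\mathbb R\nabla V$. The chord is *nondegenerate* if $\nu(x)=0$.
* $\kappa(x)$ is the index of $Q$ on fields vanishing at both ends. By the Morse index theorem it is the number of interior conjugate points. Since $\dot\gamma$ is a Jacobi field, $\kappa(\gamma^k_\pm)\ge k-1$.
* $\Delta(\gamma)=|m_+-m_-|$, where $m_\pm$ is the index of $Q$ on the fields along $\gamma^1_\pm$ that vanish at its final point.

Consider the condition
$$\nu(x)\le\kappa(x)\quad\text{for every chord }x. \tag{$*$}$$
It is automatic for nondegenerate chords and for chords of multiplicity at least $n$.

**Theorem A.** *Suppose that $\Omega$ contains only finitely many brake orbits. If $n\ge3$, assume $(*)$. Then $\Omega$ has the mod 2 homology of a point, and $\pi_1(\Omega)$ has no proper subgroup of finite index. If $n\le3$, then $\Omega$ is a ball.*

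In particular, every two-dimensional well other than the disc contains infinitely many brake orbits, for every metric and every potential.

**Theorem B.** *Suppose that $\Omega$ contains only finitely many brake orbits and that all chords are nondegenerate. Then*
$$\#\{\text{brake orbits}\}=n+\sum_\gamma\Delta(\gamma),$$
*and the actions of the brake orbits are pairwise incommensurable. Moreover $\Delta(\gamma)=0$ if $\gamma$ has no negative real Floquet multiplier. If $n=2$, then $\Delta(\gamma)=0$ for every $\gamma$.*

**Corollary C.** *A well of any topology whose chords are nondegenerate contains at least $n$ brake orbits. If $n=2$, or if no brake orbit has a negative real Floquet multiplier, it contains exactly $n$ or infinitely many.*

I have not been able to remove $(*)$ for $n\ge3$. Also, Corollary C does not cover degenerate balls, the case addressed in [GGP5]. Nothing from [GGP5] is used here.

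### Method

We study the filtered cohomology $A^t$ of a path space, with a product defined by cutting paths. For small $t$, $A^t=H^*(\Omega,\partial\Omega)$. The main step is a periodicity theorem (Theorem 5.1): if there are finitely many brake orbits, multiplication by one class $u\in A^T$ maps $H^*(\Omega,\partial\Omega)$ isomorphically onto $A^{T+t}$.

Several ingredients come from elsewhere. The product is modelled on that of Goresky and Hingston [GH]. The combination of a Smith inequality, bounded lifetimes of classes and index recurrence follows Shelukhin [Sh] and Çineli–Ginzburg–Gürel [CGG1, CGG2]. Index recurrence goes back to Long and Zhu [LoZ]. Doubling and reflection also appear in recent work on closed geodesics [O, CDZ]. Section 7 adapts an argument of Hingston [H].

The new ingredients are an index inequality that replaces convexity (Lemma 3.2), a halving principle for multiplication operators (Lemma 4.4), and the construction of $u$.

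**Conventions.** From now on $E=0$ and $\Omega$ contains finitely many brake orbits. Coefficients are in $\mathbb F=\overline{\mathbb F}_2$.

## 2. The variational setting

Replace $M$ by $\Omega$ with an infinite collar attached. We may assume that $\{V>-3\delta\}=\partial\Omega\times(-3\delta,\infty)$ for some $\delta>0$, that $V$ is the second coordinate $r$ there, and that $g$ is a product for $r\ge1$.

On $\mathcal P=H^1([0,1],M)$ put
$$K(x)=\tfrac12\int_0^1|x'|^2,\qquad U(x)=-\int_0^1V(x),\qquad S(x,\tau)=\frac{K(x)}\tau+\tau U(x).$$
Thus $S$ is the action of $x$ run in time $\tau$, and it is additive under concatenation. As in [vG], we use the functional
$$\ell=2\sqrt{K\max(U,0)}=\max\big(0,\inf_\tau S\big),\qquad \mathcal P^t=\{\ell<t\}.$$
Where $\ell>0$, the infimum is a nondegenerate minimum and $\ell$ is smooth. Its critical points there are exactly the chords, rescaled to $[0,1]$. The critical value of a chord is its *action* $\int|\dot\gamma|^2dt$. Time reversal $\sigma x(s)=x(1-s)$ preserves $\ell$.

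Subpaths are always rescaled to $[0,1]$. If $x$ is cut into two pieces $x_1,x_2$, the Cauchy–Schwarz inequality gives
$$\ell(x)\ge\ell(x_1)+\ell(x_2)\quad\text{whenever }\ell(x_1),\ell(x_2)>0. \tag{2.1}$$

Let $W=\chi(r)\partial_r$, where $\chi\ge\max(0,r+\delta)$ is smooth, vanishes for $r\le-2\delta$, and equals $r+\delta$ for $r\ge0$. Then $\nabla W$ is bounded and $dV(W)\ge V+\delta$ on $M$. The induced vector field on $\mathcal P$ therefore satisfies, for some $C_1\geq1$,
$$dU(W)\le U-\delta,\qquad\text{and}\qquad d(KU)(W)\le K\,(C_1U-\delta)\ \text{ where }U\ge0. \tag{2.2}$$

This implies the Palais–Smale condition at positive levels. Indeed, a path with $U>0$ meets $\Omega$, so $\|W\|_{H^1}=O(1+\sqrt K)$ there. If $K\to\infty$ at a bounded positive level, then $U\to0$ and (2.2) gives $\|d(KU)\|\to\infty$. So along a Palais–Smale sequence $K$ is bounded, $U$ is bounded away from zero, and the paths stay in a compact set. Since $dU$ is compact, the usual argument for the energy functional gives a convergent subsequence.

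We use the following standard facts [GM, C]. Let $i(x)$ be the Morse index of a chord, and let $c+$ denote a number slightly larger than $c$. Then
$$H_*(\mathcal P^{c+},\mathcal P^c)=\bigoplus_{\ell(x)=c}C_*(x).$$
The critical groups $C_p(x)$ are finite dimensional, and vanish unless $p$ lies between the index and the index plus nullity. A *negative disc* $D_x$ is a small disc centred at $x$ and tangent to a maximal negative subspace of the Hessian. Its class, which may be zero, spans $C_{i(x)}(x)$. The class is independent of choices, because the maximal negative subspaces form a connected set.

Define
$$A^t_p=H^{p+1}(\mathcal P,\mathcal P^t),\qquad A^t=\bigoplus_pA^t_p\qquad(t>0).$$
These are $H^*(M)$-modules through evaluation at any point of the path. There are restriction maps $A^{t'}\to A^t$ for $t'>t$. They are isomorphisms if $[t,t')$ contains no critical value. For a chord $x$ of action $c$, let $\mathrm{ev}_x:A^c\to\mathbb F$ be evaluation on $D_x$.

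**Lemma 2.1.** *There are a constant $C$ and a $\sigma$-equivariant deformation of $\mathcal P$ into $Z=\{U<0\}$ that increases $\ell$ by at most $C$. Also $H_*(\mathcal P,Z)=0$.*

*Proof.* The open manifold $M$ carries a function without critical points. Cutting off and rescaling its gradient gives a compactly supported vector field all of whose trajectories $\eta_q:[0,1]\to M$, $\eta_q(0)=q$, meet $\{V>0\}$.

Put $V_+=\max(V,0)$, and run $\eta_q$ with time element $(1+\lambda V_+)\,ds$, where $\lambda\ge0$. Every initial piece has action at most a constant $C_0$, independent of $q$ and $\lambda$. The whole path has action at most $C_0-\lambda\int_0^1V_+(\eta_q)^2ds$.

Since $S$ is convex in $\tau$, a partition of unity gives an invariant continuous function $\tau(x)$ with $S(x,\tau(x))<\ell(x)+1$. Run $x$ in time $\tau(x)$, and attach growing pieces of $\eta_{x(0)}$ and $\eta_{x(1)}$ at its two ends. Choose $\lambda(x)$ invariant, continuous, and so large that the final action is negative. This proves the first claim, with $C=2C_0+1$.

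Given a compact subset of $Z$, take instead $\tau$ constant and so large that $S<-2C_0$ on that subset. The deformation then keeps it in $Z$. So every relative cycle of $(\mathcal P,Z)$ is a boundary. ∎

It follows that $A^{t+C}\to A^t$ is zero. Hence each $A^t$ is finite dimensional, and
$$A^t_p\ \text{ is a quotient of }\ H^p(\mathcal P^t,\mathcal P^{t-C})\qquad(t>C). \tag{2.3}$$

Let $a$ be the least action of a chord.

**Lemma 2.2.** *For $0<t\le a$ we have $A^t\cong H^*(\Omega,\partial\Omega)$ as graded modules over $H^*(M)=H^*(\Omega)$.*

*Proof.* We may take $t$ small. By Lemma 2.1, $A^t_p\cong H^p(\mathcal P^t,Z)$. Fix $\epsilon>0$ with $3\epsilon C_1<\delta$, and put $Z_b=\mathcal P^t\cap\{U<b\}$. By (2.2), the flow of $W$ shows that $Z\subset Z_b$ is a homotopy equivalence for $0<b\le3\epsilon$. So it suffices to show that the inclusion of constant paths
$$\iota:(M,\{V>-3\epsilon\})\to(\mathcal P^t,Z_{3\epsilon})$$
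is a homology isomorphism.

Let $Y=\mathcal P^t\cap\{U>\epsilon\}$. By excision, the inclusion $j:(Y,Y\cap Z_{2\epsilon})\to(\mathcal P^t,Z_{3\epsilon})$ is a homology isomorphism. On $Y$ we have $K<t^2/4\epsilon$. For small $t$, therefore, $|V(x(s))+U(x)|<\epsilon$ for all $x\in Y$ and all $s$. In particular $V<0$ along $x$, so shrinking $x$ to its initial point does not increase $\ell$.

This shrinking is a homotopy from $j$ to $\iota\circ e$, where $e(x)=x(0)$. Hence $\iota_*$ is onto and $e_*$ is injective. Also $e_*$ is onto, as one sees by restricting $e$ to the constant paths in $Y$. So $\iota_*$ is bijective. ∎

## 3. Index estimates

At a chord $x=\gamma|_{[0,\tau]}$, the functionals $\ell$ and $S$ have the same index, nullity and critical groups. Let $\xi$ be a variation field, and let $-b\tau$ be the variation of $\tau$. The Hessian of $S$ is
$$\mathsf H(\xi,b)=Q(\xi)+2b\int\big(\langle\xi',\dot\gamma\rangle-\langle\xi,\ddot\gamma\rangle\big)+b^2\int|\dot\gamma|^2 .$$
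Since $\dot\gamma$ is a Jacobi field, integration by parts gives, for a complex field $\xi$ and a complex function $f$,
$$Q(\xi+f\dot\gamma)=Q(\xi)+2\,\mathrm{Re}\!\int\bar f'\big(\langle\xi',\dot\gamma\rangle-\langle\xi,\ddot\gamma\rangle\big)+\int|f'|^2|\dot\gamma|^2+\Big[2\,\mathrm{Re}\,\bar f\langle\xi,\ddot\gamma\rangle+|f|^2\langle\dot\gamma,\ddot\gamma\rangle\Big]. \tag{3.1}$$
The last term is the boundary term. With $\eta=\xi+bt\dot\gamma$ this becomes
$$\mathsf H=Q(\eta)+2b\tau\langle\eta(\tau),\nabla V\rangle. \tag{3.2}$$
Split off a hyperbolic plane containing the $b$-axis. Then $i(x)-1$ is the index of $Q$ on $\{\eta(\tau)\perp\nabla V\}$, and the two forms have the same nullity.

For a Jacobi field $\eta$, the Wronskian with $\dot\gamma$ shows that $\langle\eta,\nabla V\rangle$ has the same value at both ends. So this nullity is $\nu(x)$. A bar over an index will mean index plus nullity.

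### Iteration

We use Bott's decomposition [Bt]; see [LZ2] for brake orbits. Let $\gamma$ have half-period $\tau_0$. Let $\Lambda(s)$ be the index of $Q$, integrated over one period, on complex fields with $\xi(t+2\tau_0)=e^{2\pi is}\xi(t)$.

The function $\Lambda$ is even on $\mathbb R/\mathbb Z$. Let $\Theta$ be the finite set of $s$ for which $e^{2\pi is}$ is a Floquet multiplier. Off $\Theta$, $\Lambda$ is locally constant and equals $\bar\Lambda$. Put
$$\mu=\tfrac12\int_0^1\Lambda,\qquad\rho=\mu/\ell(\gamma^1_\pm).$$
We call $\rho$ the *slope* of $\gamma$ and of its chords.

Extend a field along $\gamma^k_\pm$ to an even $2k\tau_0$-periodic field, and decompose it under translation by $2\tau_0$. Evenness pairs the component $j/k$ with the component $-j/k$. The variable $b$ couples only to the component $0$. Even antiperiodic fields correspond to fields on a half-period that vanish at its final point. Hence
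$$i(\gamma_\pm^k)=i(\gamma_\pm^1)+\sum_{0<j<k/2}\Lambda(j/k)+\begin{cases}m_\pm,&k\text{ even},\\0,&k\text{ odd}.\end{cases} \tag{3.3}$$
The same formula holds with bars. Note that $i(\gamma^1_+)=i(\gamma^1_-)$, and that $m_++m_-=\Lambda(\frac12)$. By (3.3), $i(\gamma^k_\pm)/k\to\mu$. Since $i\ge\kappa\ge k-1$, we have $\mu\ge1$.

**Lemma 3.1.** *A chord $x$ of slope $\rho$ satisfies $\rho\,\ell(x)+1\le i(x)\le\rho\,\ell(x)+n$.*

*Proof.* Let $x^2$ be $x$ followed by its reverse. Splitting fields into even and odd parts gives $i(x^2)=i(x)+m$, where $m$ is the index of $Q$ on $\{\eta(\tau)=0\}$. This space has codimension $n-1$ in $\{\eta(\tau)\perp\nabla V\}$, so $i(x)-n\le m\le i(x)-1$. Thus
$$i(x^2)-1\le2(i(x)-1),\qquad i(x^2)-n\ge2(i(x)-n).$$
Iterate and pass to the limit. ∎

For $x=\gamma^l_\pm$ put
$$\lambda(x)=\sum_{j\bmod l}\Lambda\big(\tfrac jl+\big)=\sum_{j\bmod l}\Lambda\big(\tfrac jl-\big),$$
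where the signs denote one-sided limits. With $\tau=l\tau_0$, this is the index of $Q$ on fields satisfying $\xi(t+2\tau)=e^{2i\epsilon\tau}\xi(t)$, for small $\epsilon>0$.

**Lemma 3.2.** *Every chord satisfies $\lambda(x)\ge i(x)+\kappa(x)$.*

*Proof.* Consider $\mathsf H$ on $2\tau$-periodic fields. The pairs $(\xi,b)$ with $\xi$ even contain a negative subspace of dimension $i(x)$. The pairs $(\xi,0)$ with $\xi$ odd contain one of dimension $\kappa(x)$. These two subspaces are $\mathsf H$-orthogonal.

On the complexification of their sum, apply (3.1) to the field $e^{i\epsilon t}\xi$ and the function $f=be^{i\epsilon t}/(i\epsilon)$. The boundary term vanishes by periodicity, and
$$Q\Big(e^{i\epsilon t}\big(\xi+\tfrac b{i\epsilon}\dot\gamma\big)\Big)\longrightarrow\mathsf H(\xi,b)\qquad(\epsilon\to0).$$
For small $\epsilon$, the left side is therefore negative definite in $(\xi,b)$. ∎

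Let $N$ be an even common denominator of the rational elements of the sets $\Theta$ of all brake orbits. Call $k$ *$\epsilon$-recurrent* for $\gamma$ if $N\mid k$ and $\operatorname{dist}(k\theta,\mathbb Z)<\epsilon$ for all $\theta\in\Theta$.

**Lemma 3.3.** *Fix $l\geq1$. If $k>l$ is $\epsilon$-recurrent and $\epsilon$ is small, then*
$$\bar i(\gamma_\pm^{k-l})=k\mu+\bar i(\gamma^l_\pm)-\lambda(\gamma^l_\pm)+O(\epsilon).$$
*In particular $k\mu$ is within $O(\epsilon)$ of an integer.*

*Proof.* Put $\Sigma_k(f)=\sum_{j\bmod k}f(j/k)$. By (3.3), the difference $\bar i(\gamma^k_\pm)-\frac12\Sigma_k(\bar\Lambda)$ depends on $k$ only through its parity. Since $k-l\equiv l \pmod 2$, it suffices to prove, for $f=\bar\Lambda$, that
$$\Sigma_{k-l}(f)=k\int_0^1f+\Sigma_l(f)-\sum_{j\bmod l}\Big(f\big(\tfrac jl+\big)+f\big(\tfrac jl-\big)\Big)+O(\epsilon).$$

Let $\psi(s)=s-\lfloor s\rfloor-\frac12$ off $\mathbb Z$, and $\psi=0$ on $\mathbb Z$. The step function $\bar\Lambda$ is a linear combination of a constant, the indicator functions of the points $\theta\in\Theta$, and the functions $\psi(\cdot-\theta)$. The formula is immediate for the first two kinds. For the third, use $\Sigma_k(\psi(\cdot-\theta))=\psi(-k\theta)$, which gives
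$$\Sigma_{k-l}=\psi(l\theta)+O(\epsilon)=-\Sigma_l+O(\epsilon).$$
This is the required formula, since $\psi$ has mean zero and equals the average of its one-sided limits. ∎

Say that $\gamma$ has **property (P)** if for every $L$ there is $\epsilon>0$ such that, for all $\epsilon$-recurrent $k>L$,
$$C_p(\gamma^{k-l}_\pm)=0\qquad\text{for }1\le l\le L\text{ and }p>k\mu+\tfrac12 .$$
Under $(*)$, Lemma 3.2 gives $\bar i\le\lambda$ for all chords. So by Lemma 3.3, **$(*)$ implies (P)** for every brake orbit.

**Lemma 3.4.** *If $k'\mid k$ and $\nu(\gamma_\pm^{k'})=\nu(\gamma_\pm^k)$, then the critical groups of these two chords agree after a shift by the difference of their indices. Moreover $\dim C_*(\gamma^k_\pm)$ is bounded in $k$.*

*Proof.* Running a path back and forth, $k/k'$ times in all, embeds $\mathcal P$ in itself and multiplies $\ell$ by $k/k'$. If paths are viewed as even loops, the image is the fixed set of a dihedral group of isometries of the free loop space. So the gradient of $\ell$ is tangent to the image. By assumption, the kernel of the Hessian is tangent to it too.

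The first claim now follows from the shifting theorem and Lemma 7 of [GM]. By (3.3) it applies with $k'=\gcd(k,N)$, which gives the second. ∎

## 4. Cutting and time reversal

By (2.1), cutting $x$ at a parameter in $I=[0,1]$ defines a map of pairs
$$\mathrm{cut}:(\mathcal P,\mathcal P^{s+t})\times(I,\partial I)\to(\mathcal P,\mathcal P^s)\times(\mathcal P,\mathcal P^t).$$
Pulling back cross products and desuspending gives a product
$$A^s_p\otimes A^t_q\to A^{s+t}_{p+q}.$$
It is defined over $\mathbb F_2$, commutes with restrictions, and is $H^*(M)$-bilinear. It is associative, since both triple products are given by cutting at two parameters $s_1\le s_2$. Also $\sigma^*(uv)=\sigma^*v\cdot\sigma^*u$. Write $L_u$ for left multiplication by $u$.

**Lemma 4.1.** *Let the chord $z$ be the chord $x$ followed by the chord $y$. Then $i(z)+1\le i(x)+i(y)$. If equality holds, then*
$$\mathrm{ev}_z(uv)=\mathrm{ev}_x(u)\,\mathrm{ev}_y(v)\qquad\text{for }u\in A^{\ell(x)},\ v\in A^{\ell(y)}.$$

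*Proof.* Let $\mathrm{cut}(z,s_0)=(x,y)$, and let $f=\ell\oplus\ell$ on $\mathcal P\times\mathcal P$. Choose $D_z$ to consist of smooth paths. Near $(z,s_0)$ we have $f\circ\mathrm{cut}\le\ell$, with equality at $(z,s_0)$. So the Hessian of $f$ is nonpositive on $d\,\mathrm{cut}(\xi,b)$ for $(\xi,b)\in T_zD_z\oplus\mathbb R$, and negative if $\xi\ne0$.

The vector $d\,\mathrm{cut}(0,1)$ is not in the kernel of this Hessian. Indeed, its first component is the field $s\mapsto s\,z'(s_0s)$, whose derivative at $s=1$ is $s_0z''(s_0)\ne0$. Fields in the kernel have zero derivative at the ends.

Thus $d\,\mathrm{cut}$ is injective on $T_zD_z\oplus\mathbb R$, and its image $E'$ meets the nonnegative spectral subspace only in $0$. This proves the inequality.

Suppose equality holds. Put $O=(\mathcal P^{\ell(x)}\times\mathcal P)\cup(\mathcal P\times\mathcal P^{\ell(y)})$. The only point of $D_z\times I$ mapped outside $O$ is $(z,s_0)$. Indeed, by (2.1) the path must be $z$. Furthermore $\ell$ of a piece of $z$ is at most the action $\int|\dot\gamma|^2dt$ of that piece, which grows strictly with the piece.

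So the relative cycle $\mathrm{cut}(D_z\times I)$ is homologous to a small disc tangent to $E'$. Apply the negative gradient flow of $f$ for a short time. It fixes $(x,y)$ and preserves $O$. Its linearisation strictly lowers the Hessian on every vector outside the kernel, so it makes $E'$ negative definite. By dimension, the disc becomes a negative disc of $f$. It is therefore homologous to $D_x\times D_y$ modulo $O$. ∎

Let $G=\{1,\sigma\}$, write $H^*(BG)=\mathbb F[h]$, and put $B^t=H_G^*(\mathcal P,\mathcal P^t)$. The Gysin sequence gives
$$0\to B^t/hB^t\to A^t\to\ker(h|_{B^t})\to0. \tag{4.1}$$
In particular $B^t$ is finitely generated over $\mathbb F[h]$. Restricting a symmetric path to its first half identifies the fixed set of $(\mathcal P,\mathcal P^{2t})$ with $(\mathcal P,\mathcal P^t)$.

**Lemma 4.2.** *Restriction to the fixed set gives an isomorphism $B^{2t}\otimes_{\mathbb F[h]}\mathbb F(h)\cong A^t\otimes\mathbb F(h)$.*

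*Proof.* For an invariant pair, let $\mathfrak h$ be the cohomology of the mapping cone of the equivariant restriction to the fixed pair, tensored with $\mathbb F(h)$.

Let $0<s<s'$ be regular values. An invariant perturbation near the critical points between these levels makes them nondegenerate: split off the finite dimensional kernels and apply [W]. Up to equivariant homotopy, $\mathcal P^{s'}$ is then obtained from $\mathcal P^s$ by attaching finitely many equivariant cells. The localisation theorem gives $\mathfrak h(\mathcal P^{s'},\mathcal P^s)=0$.

So $\mathfrak h(\mathcal P,\mathcal P^{s'})\to\mathfrak h(\mathcal P,\mathcal P^s)$ is bijective. For $s'\ge s+C$ it is zero, by Lemma 2.1. Hence $\mathfrak h(\mathcal P,\mathcal P^s)=0$. A critical level can be replaced by a slightly smaller regular one. ∎

For $y\in A^t_p$ put $\mathrm{St}(y)=\sum_jh^{p-j}Sq^jy$. Extended linearly, $\mathrm{St}$ is a triangular automorphism of $A^t\otimes\mathbb F(h)$. It is multiplicative, by the Cartan formula and stability.

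Recall Steenrod's external square [SE]. For a homogeneous class $y$ defined over $\mathbb F_2$, it is a class $P(y)$ on $(\mathcal P,\mathcal P^t)^2$, equivariant for the swap. Its underlying class is $y\times y$, and its restriction to the diagonal is $h\,\mathrm{St}(y)$.

**Lemma 4.3 (Smith inequality).** $\dim A^{2t}_{\le2p}\ge\dim A^t_{\le p}$.

*Proof.* Cut a path and reverse the second piece. This map is equivariant if $G$ also reflects $I$. Pull back $P(y)$, for $y$ in a homogeneous $\mathbb F_2$-basis of $A^t_{\le p}$, and apply the inverse Thom isomorphism for $I$.

We obtain classes in $B^{2t}$ of cohomological degree at most $2p+1$. They restrict to the classes $\mathrm{St}(y)$ on the fixed set, so they are independent over $\mathbb F[h]$. By (4.1), they lie in a submodule with at most $\dim A^{2t}_{\le2p}$ generators. ∎

**Lemma 4.4 (Halving).** *Let $u\in A^T$, not necessarily homogeneous. If $L_u:A^{2t}\to A^{2t+T}$ and $L_u:A^{2t+T}\to A^{2t+2T}$ are bijective, then so is $L_u:A^t\to A^{t+T}$.*

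*Proof.* Write $u=\sum\omega_\alpha y_\alpha$, with $\omega_\alpha\in\mathbb F$ and $y_\alpha$ homogeneous and defined over $\mathbb F_2$. Put $u^{(2)}=\sum\omega_\alpha^2y_\alpha$ and
$$P(u)=\sum_\alpha\omega_\alpha^2P(y_\alpha)+\sum_{\alpha<\beta}\omega_\alpha\omega_\beta\,\mathrm{tr}(y_\alpha\times y_\beta),$$
where $\mathrm{tr}$ is the transfer. The underlying class of $P(u)$ is $u\times u$. Its restriction to the diagonal is $h\,\mathrm{St}(u^{(2)})$.

Cut a path at $s_1\le s_2$ and reverse the third piece. The involution $(x,s_1,s_2)\mapsto(\sigma x,1-s_2,1-s_1)$ swaps the outer pieces and reverses the middle one. For $y\in B^{2t}$, pull back the product of $P(u)$ on the outer pieces with $y$ on the middle piece. Then apply the inverse Thom isomorphism for the triangle $\{s_1\le s_2\}$. This defines an $\mathbb F[h]$-linear map
$$\Phi:B^{2t}\to B^{2t+2T}.$$
It is compatible with (4.1), and its underlying map is $y\mapsto u\,y\,\sigma^*u$. That map is bijective, because right multiplication by $\sigma^*u$ is $\sigma^*L_u\sigma^*$.

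Localise at the ideal $(h)$, and call the source and target $B$ and $B'$. They are finitely generated modules over a discrete valuation ring. Let $e$ and $e'$ be their numbers of cyclic torsion summands.

By (4.1), $\Phi$ is injective modulo $h$. As it maps torsion to torsion, $e\le e'$. Also by (4.1), $\Phi$ maps $\ker h$ onto $\ker h$, so $e\ge e'$. Hence $\Phi$ is bijective on $\ker h$, and therefore also modulo $h$. It follows that $B$ and $B'$ have equal rank, and that $\Phi$ is onto by Nakayama's lemma. So $\Phi\otimes\mathbb F(h)$ is bijective.

On fixed sets, the double cut is the single cut of the first half of the path. Under Lemma 4.2, therefore, $\Phi\otimes\mathbb F(h)$ becomes
$$L_{\mathrm{St}(u^{(2)})}=\mathrm{St}\circ L_{u^{(2)}}\circ\mathrm{St}^{-1}.$$
So $L_{u^{(2)}}:A^t\to A^{t+T}$ is bijective. In $\mathbb F_2$-bases, its matrix is obtained from that of $L_u$ by squaring the entries. Hence $L_u$ is bijective. ∎

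## 5. The periodicity theorem

Let $\gamma_1,\dots,\gamma_r$ be the brake orbits. Let $a_j$ be the action of a half-period of $\gamma_j$, and let $\rho_j=\mu_j/a_j$ be its slope.

**Theorem 5.1.** *Suppose that every $\gamma_j$ has property (P). Then there are $T>0$, $t\in(0,a/2]$, a class $u\in A^T$, and even integers $k_j$ with $T\le k_ja_j<T+t$, such that:*

1. *$L_u:A^t\to A^{T+t}$ is bijective;*
2. *any two distinct degrees in which $A^T$ is nonzero differ by more than $n$;*
3. *$\dim A^s\le\dim A^{T+t}$ for all $s>0$.*

### Step 1: the stable range

By Lemma 3.1 there is $C'\ge1$ with the following property. A chord of slope $\rho$ whose action is within $C+a$ of $s$ has critical groups only in the *band* of degrees $[\rho s-C',\rho s+C']$. Fix $s_0>C$ such that, for $s>s_0$, the numbers $\rho s$ for distinct slopes differ by more than $10(C'+n)$.

For $s>s_0$, (2.3) shows that $A^s$ is concentrated in these bands. By Lemma 3.4, its dimension is bounded. Let $b_\rho(s)$ be its dimension in the band $\rho$, and put
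$$\beta(s)=\Big(\sum_{\rho'\le\rho}b_{\rho'}(s)\Big)_\rho .$$
Lemma 4.3 gives $\beta(2s)\ge\beta(s)$ in every coordinate.

Among the $s>s_0$ with $\dim A^s$ largest, choose $s_*$ with $\beta(s_*)$ maximal in the coordinatewise order. Put $\mathcal S=\{s>s_0:\beta(s)=\beta(s_*)\}$. Then
$$s>s_0\ \text{ and }\ \beta(s)\ge\beta(s_*)\quad\Longrightarrow\quad s\in\mathcal S. \tag{5.1}$$
So $\mathcal S$ is invariant under doubling. It contains an interval ending at $s_*$, and hence arbitrarily long intervals.

We claim that
$$\text{for }s\in\mathcal S,\text{ the part of }A^s\text{ in the band }\rho\text{ lies in degrees }\ge\rho s. \tag{5.2}$$
Let $p(s)$ be the least degree of this part. Since $\beta(2s)=\beta(s)$, Lemma 4.3 gives $p(2s)\le2p(s)$. Therefore $p(s)\ge\lim_m 2^{-m}p(2^ms)=\rho s$.

### Step 2: recurrence events

An *$\epsilon$-event* is a vector $\mathbf k=(k_1,\dots,k_r)$ of positive integers such that each $k_j$ is $\epsilon$-recurrent for $\gamma_j$, and the numbers $c_j=k_ja_j$ differ by less than $\epsilon$. Put $T=T(\mathbf k)=\min_jc_j$.

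A linear flow on a torus returns near its starting point with bounded gaps. So for every $\epsilon$ there are $\epsilon$-events with $T$ arbitrarily large and $[T,T+a]\subset\mathcal S$.

Fix $\epsilon_0<a/4$ small and $T_0>s_0$ large. An *event* will mean an $\epsilon_0$-event with $T>T_0$. By Lemmas 3.1 and 3.3 and property (P), we can choose $\epsilon_0$ and $T_0$ so that every event has the following properties.

* **(E1)** For each slope $\rho$ there is an integer $d_\rho$ with $|d_\rho-\rho T|<\min(\frac14,\rho a)$, and $|d_\rho-k_j\mu_j|<\frac14$ whenever $\rho_j=\rho$.
* **(E2)** The chords with action in $[T,T+a)$ are the $\gamma_{j,\pm}^{k_j}$. Those of slope $\rho$ have index at least $d_\rho+1$.
* **(E3)** Chords of slope $\rho$ with action in $[T-C,T)$ have no critical groups above degree $d_\rho$.

Combining (2.3), (5.2), (E1) and (E3), we get
$$[T,T+a]\subset\mathcal S\quad\Longrightarrow\quad A^T=\bigoplus_\rho A^T_{d_\rho}\quad\text{and}\quad A^{T+a}_{d_\rho}=0\text{ for all }\rho. \tag{5.3}$$

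The *type* of an event is the list of signs ($+$, $0$ or $-$) of the differences $c_i-c_j$. If two events have the same type and their sum is an event, then the sum has that type, and $T$, $c_j$ and $d_\rho$ add.

Fix a type. Group the indices $j$ into *slots* $\alpha$ according to the pair $(\rho_j,c_j)$. Write $\rho_\alpha$, $c_\alpha$ and $d_\alpha$ for the common values, and put
$$F_\alpha(\mathbf k)=A^{c_\alpha}_{d_\alpha},\qquad \mathrm{Gr}_\alpha(\mathbf k)=A^{c_\alpha}_{d_\alpha}\big/A^{c_\alpha+}_{d_\alpha}.$$

No chord in (E2) has a critical group in any degree $d_\rho$, and only those of slope $\rho$ can have one in degree $d_\rho+1$. Hence, in degree $d_\rho$, the restriction maps between levels in $[T,T+a]$ are injective. They are bijective unless a level $c_\alpha$ with $\rho_\alpha=\rho$ is crossed.

So the $F_\alpha$ of slope $\rho$ form a filtration from $A^T_{d_\rho}$ down to $A^{T+a}_{d_\rho}$, with quotients $\mathrm{Gr}_\alpha$. By (E2), the critical groups in degree $d_\alpha+1$ are spanned by negative discs. Therefore
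$$v\in F_\alpha\text{ is nonzero in }\mathrm{Gr}_\alpha\iff \mathrm{ev}_x(v)\ne0\text{ for some chord }x=\gamma^{k_j}_{j,\pm}\text{ with }j\in\alpha. \tag{5.4}$$

For a turning point $q$ of $\gamma_j$, let $x_q(\mathbf k)$ be the chord of multiplicity $k_j$ starting at $q$. It also ends at $q$, since $k_j$ is even. The *support* of $\mathbf k$ is the set of $q$ for which $\mathrm{ev}_{x_q(\mathbf k)}$ is nonzero on the corresponding $F_\alpha(\mathbf k)$.

### Step 3: choice of two events

There are finitely many types and supports. So there is a sequence of $\epsilon$-events, all of one type and one support, with $\epsilon\to0$, $T\to\infty$ and $[T,T+a]\subset\mathcal S$.

Fix a member $\mathbf k'$ with $\epsilon<\epsilon_0/2$, and put $T'=T(\mathbf k')$. Choose $e\in\mathbb N$ with
$$t=2^{-e}T'\in(a/4,\,a/2].$$
Next choose a much later member $\mathbf k$, with parameters $\epsilon$ and $T$, such that:

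* **(a)** $2^e\epsilon<\epsilon_0/2$;
* **(b)** $\epsilon$ is less than every nonzero difference $|c_i(\mathbf k')-c_j(\mathbf k')|$;
* **(c)** $\big|T(\rho+m\rho'-(m+1)\rho'')+T'(\rho'-\rho'')\big|>1$ for $0\le m<2^e$ and all slopes $\rho,\rho',\rho''$ with $\rho\ne\rho'$.

Condition (c) holds for large $T$. Indeed, if the coefficient of $T$ vanishes, then $\rho''\ne\rho'$, and the second term exceeds $1$ in modulus because $T'>s_0$.

By (a), the vectors $\mathbf k_m=\mathbf k'+m\mathbf k$, for $0\le m\le2^e$, are events of the chosen type. Put $T_m=T(\mathbf k_m)=T'+mT$.

### Step 4: multiplication on the quotients

The field $\mathbb F$ is infinite. So for each slot we can choose $u_\alpha\in F_\alpha(\mathbf k)$ with $\mathrm{ev}_{x_q(\mathbf k)}(u_\alpha)\ne0$ for all $q$ in the support that belong to this slot. Multiplication by $u_\alpha$ induces maps
$$\mathrm{Gr}_\alpha(\mathbf k_m)\to\mathrm{Gr}_\alpha(\mathbf k_{m+1}),\qquad 0\le m<2^e. \tag{5.5}$$
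We show that they are bijective.

Let $v\in F_\alpha(\mathbf k')$ be nonzero in $\mathrm{Gr}_\alpha(\mathbf k')$. By (5.4), it evaluates nontrivially on some $x_q(\mathbf k')$, and $q$ is in the common support.

Suppose that $u_\alpha^mv$ evaluates nontrivially on $x_q(\mathbf k_m)$. Then $x_q(\mathbf k_m)$ and $x_q(\mathbf k)$ have indices $d_\alpha(\mathbf k_m)+1$ and $d_\alpha(\mathbf k)+1$. Their concatenation is $x_q(\mathbf k_{m+1})$, and (E2) forces equality in Lemma 4.1. So $u_\alpha^{m+1}v$ evaluates nontrivially on it.

By induction, $u_\alpha^m:\mathrm{Gr}_\alpha(\mathbf k')\to\mathrm{Gr}_\alpha(\mathbf k_m)$ is injective. Using (5.3) for $\mathbf k'$, we obtain
$$b_\rho(T_m)\ \ge\sum_{\rho_\alpha=\rho}\dim\mathrm{Gr}_\alpha(\mathbf k_m)\ \ge\sum_{\rho_\alpha=\rho}\dim\mathrm{Gr}_\alpha(\mathbf k')\ =\ b_\rho(s_*).$$
By (5.1), equality holds throughout. Thus the maps (5.5) are bijective. Moreover $A^{T_m}$ is concentrated in the degrees $d_\rho(\mathbf k_m)$, and the quotients $\mathrm{Gr}_\alpha(\mathbf k_m)$ account for all of it.

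### Step 5: the class $u$

Restrict each $u_\beta$ to $A^T$, and consider $L_{u_\beta}:A^{T_m}\to A^{T_{m+1}}$.

It vanishes on the summands of slope different from $\rho_\beta$. Indeed, by (c) and (E1), the degree of such a product is none of the $d_{\rho''}(\mathbf k_{m+1})$.

On the summand of slope $\rho_\beta$, it preserves the filtration. Indeed, $u_\beta F_\alpha(\mathbf k_m)$ comes from the level $T+c_\alpha(\mathbf k_m)$. By (b), the interval $[T+c_\alpha(\mathbf k_m),\,c_\alpha(\mathbf k_{m+1}))$ contains no critical value.

Put $u=\sum_\beta\omega_\beta u_\beta\in A^T$. The determinant of $L_u:\mathrm{Gr}_\alpha(\mathbf k_m)\to\mathrm{Gr}_\alpha(\mathbf k_{m+1})$ is a polynomial in the $\omega_\beta$. By Step 4, it is nonzero when $u=u_\alpha$. Choose the $\omega_\beta\in\mathbb F$ so that none of these finitely many polynomials vanishes. Then $L_u:A^s\to A^{s+T}$ is bijective for
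$$s=2^et+mT,\qquad 0\le m<2^e .$$

Apply Lemma 4.4 repeatedly. For $j=e,e-1,\dots,0$, it gives bijectivity at the levels $s=2^jt+mT$ with $0\le m<2^j$. The case $j=0$ is statement 1.

Statement 2 follows from (5.3). Statement 3 follows from $T+t\in\mathcal S$ and Lemma 4.3. Finally, $T\le k_ja_j<T+t$ because $\epsilon<a/4<t$. ∎

### Proof of Theorem A

Every brake orbit has property (P). This was shown under $(*)$ in Section 3, and is shown for $n=2$ in Section 7.

Let $\alpha\in H^j(\Omega)$ with $1\le j\le n$. By statement 2 of Theorem 5.1, $\alpha u=0$. For every $y\in A^t\cong H^*(\Omega,\partial\Omega)$ we then have
$$u\cdot(\alpha y)=(\alpha u)\cdot y=0 .$$
By statement 1, $\alpha y=0$. Poincaré–Lefschetz duality now gives $\alpha=0$. So $\Omega$ has the mod 2 homology of a point.

A connected finite cover of $\Omega$ is a well satisfying the same hypotheses. Both have Euler characteristic $1$, so the cover is trivial.

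For $n=2$, an acyclic compact surface is a disc. For $n=3$, $\partial\Omega$ is a sphere by duality. The group $\pi_1(\Omega)$ is residually finite by [He] and geometrisation, and hence trivial. So $\Omega$ is a ball, by Perelman's solution of the Poincaré conjecture. ∎

## 6. Proof of Theorem B

Nondegeneracy implies $(*)$. So Theorem A and Lemma 2.2 give $\dim A^s=1$ for $s\le a$, with generator in degree $n$. Lemma 4.3 then gives $\dim A^s\ge1$ for all $s$, and Theorem 5.1 gives $\dim A^s\le1$. Let $p(s)$ be the degree of the line $A^s$.

At a critical value $c$, the exact sequence of $(\mathcal P,\mathcal P^{c+},\mathcal P^c)$ shows that there are at most two chords of action $c$. So there are exactly two, say $\gamma^k_\pm$. This proves that the $a_j$ are pairwise incommensurable. The same sequence shows that the two indices are
$$p(c)+1\quad\text{and}\quad p(c+). \tag{6.1}$$

Call a chord $x$ of action $c$ a *killer* if $\mathrm{ev}_x\ne0$ on $A^c$. Every critical level has a killer, and a killer has index $p(c)+1$. If $k$ is odd, $\sigma$ exchanges $\gamma_+^k$ and $\gamma_-^k$. Then both are killers, and $p(c+)-p(c)=1$.

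**Lemma 6.1.** *If $k$ is even, then $p(c+)-p(c)=1-\Delta(\gamma)$.*

*Proof.* Let $x=\gamma^k_\pm$, and let $y=\gamma^{k/2}_\pm$ be its first half. By (4.1) and Lemma 4.2, $B^c$ is free on one generator $w$. It has degree $p(c)+1$ and lifts a generator of $A^c$. Its restriction to the fixed set is a power of $h$ times a generator of $A^{c/2}$.

Choose $D_x$ invariant. Its fixed set is a negative disc $D_y$. The module $H_G^*(D_x,\partial D_x)$ is free on a class of degree $i(x)$, and it injects into $H^*_G(D_y,\partial D_y)$. So $w|_{D_x}\ne0$ if and only if $y$ is a killer. Two facts follow.

* (i) If $y$ is a killer, then $i(x)\le p(c)+1$.
* (ii) If $x$ is a killer, then so is $y$.

By (3.3), $i(\gamma^k_+)-i(\gamma^k_-)=m_+-m_-$ for all even $k$. If this is zero, (6.1) proves the lemma. Otherwise assume $m_+>m_-$.

If $k/2$ is odd, (i) gives $i(\gamma^k_-)<i(\gamma^k_+)\le p(c)+1$, so $\gamma^k_-$ is not a killer. By (ii) and induction, $\gamma^k_-$ is not a killer for any even $k$. Hence $\gamma_+^k$ is a killer. By (6.1),
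$$p(c+)=i(\gamma^k_-)=p(c)+1-\Delta(\gamma).\qquad∎$$

Now take $T$, $t$ and $u$ from Theorem 5.1. Since $A^{T+t}=u\,A^t$, we have $p(T+t)-p(T)=n$. The critical values in $[T,T+t)$ are the numbers $k_ja_j$, one for each brake orbit, and every $k_j$ is even. Lemma 6.1 gives
$$n=\sum_{j=1}^r\big(1-\Delta(\gamma_j)\big),$$
which is the required formula.

### Floquet multipliers

Suppose that $\gamma$ has no negative real multiplier. In a parallel orthonormal frame, let $\begin{pmatrix}\mathsf A&\mathsf B\\\mathsf C&\mathsf D\end{pmatrix}$ be the symplectic transfer matrix of the Jacobi equation over a half-period.

By reversibility, the monodromy $\Psi$ has $\Psi+\Psi^{-1}$ block diagonal, with first block $4\mathsf D^{\mathsf T}\mathsf A-2$. So $\mathsf D^{\mathsf T}\mathsf A$ has no eigenvalue in $(-\infty,0]$. In particular $\mathsf A$ and $\mathsf D$ are invertible, so the forms defining $m_\pm$ are nondegenerate. Adding a small multiple of the identity to $R$ preserves these facts and the numbers $m_\pm$. We may therefore assume that $\mathsf B$ is invertible.

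Split off the fields vanishing at both ends, and evaluate $Q$ on Jacobi fields. This gives
$$m_+-m_-=\operatorname{ind}X-\operatorname{ind}Y,$$
where $X=\mathsf B^{-1}\mathsf A$ and $Y=\mathsf D^{\mathsf T}\mathsf B$ are symmetric, and $Y$ is congruent to $\mathsf D\mathsf B^{-1}$. For $0\le s\le1$, the symmetric matrix
$$sX+(1-s)Y^{-1}=Y^{-1}\big(s\,\mathsf D^{\mathsf T}\mathsf A+1-s\big)$$
is invertible. Hence $\operatorname{ind}X=\operatorname{ind}Y$, and $\Delta(\gamma)=0$.

### The case $n=2$

The jumps of $p$ are bounded, so $p(s)$ eventually stays in one band. By (6.1), all orbits then have the same slope $\rho$.

For a brake orbit $\gamma$ write $i=i(\gamma^1_\pm)$. The proof of Lemma 3.1 gives $m_\pm\in\{i-2,i-1\}$. So $\Delta\le1$ for all orbits, and $p$ is nondecreasing.

Suppose that $\Delta(\gamma)=1$. Then $\gamma$ has a negative multiplier, which is not $-1$ by nondegeneracy. So $\Theta=\{0\}$ and $2\mu=m_++m_-=2i-3$. By (3.3), $p(c+)=\rho c+\frac32$ at every level $c$ of odd multiplicity of $\gamma$.

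There is another brake orbit, and its action is incommensurable with that of $\gamma$. So we can find such a level $c$, and a level $c'$ of odd multiplicity of the other orbit, with $0<c'-c<1/(2\rho)$. Then
$$p(c'+)\ge p(c+)+1=\rho c+\tfrac52>\rho c'+2 .$$
This contradicts (6.1) and Lemma 3.1. Theorem B and Corollary C are proved. ∎

## 7. Degenerate orbits in two degrees of freedom

It remains to prove the following statement, which was used in Theorem A.

**Proposition 7.1.** *If $n=2$ and there are finitely many brake orbits, then each has property (P).*

*Proof.* Here $\nu\le1$. By Lemmas 3.2 and 3.3, property (P) can fail only for $l=1$, and only if the chord $x=\gamma^1_+$ has
$$\nu(x)=1,\qquad\kappa(x)=0,\qquad i(x)=\lambda(x).$$
Assume this. Let $c$ and $\tau$ be the action and duration of $x$.

**Indices.** Let $\eta_0$ be a nonzero Jacobi field as in the definition of $\nu(x)$. Its values at both ends are nonzero and tangent to $\partial\Omega$. Reflecting at the two ends shows that $\eta_0(\cdot+2\tau)-\eta_0\in\mathbb R\dot\gamma$.

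So $\eta_0$ and $\dot\gamma$ span an isotropic plane in the generalised $1$-eigenspace of the monodromy. That eigenspace is symplectic, so it has dimension $4$. Hence $\Theta=\{0\}$, and $\Lambda=\lambda(x)$ off $0$.

As in Lemma 3.1, $m_\pm=\bar m_\pm\ge\bar i(x)-2=\lambda(x)-1$. Since $m_++m_-=\lambda(x)$, we get $\lambda(x)\le2$.

Now restrict (3.2) to fields $\eta$ tangent to the trajectory. Among those with $\eta(\tau)=0$, the field $\dot\gamma$ is $Q$-isotropic but not in the kernel. So $Q$ is negative somewhere on this space, and (3.2) has a negative plane $\Pi$ consisting of tangential fields.

It follows that $i(x)=\lambda(x)=2$ and $m_\pm=\mu=1$. By (3.3),
$$i(\gamma^k_\pm)=k+1,\qquad \nu(\gamma^k_\pm)=1\qquad\text{for all }k.$$
By Lemma 3.4, (P) holds unless $C_3(x)\ne0$. We assume $C_3(x)\neq0$ and derive a contradiction.

**A family parametrised by its endpoints.** The splitting lemma gives coordinates near $(x,\tau)$ in which
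$$S=c+f(s)+\tfrac12\mathsf H(v).$$
Here $s$ lies in the kernel of $\mathsf H$, and $v$ lies in a complement containing $\Pi$. Since $C_3(x)\neq0$, the function $f$ has a strict local maximum $f(0)=0$.

Because $\kappa(x)=0$, no nonzero vector of $\Pi$ vanishes at both ends. So the endpoint map sends $\Pi$ isomorphically onto the product of the two normal lines to $\partial\Omega$. Adding the kernel and one more $v$-direction, we get a four-dimensional family of timed paths parametrised by their endpoints.

Choose coordinates $(y,q)$ and $(y',q')$ at the two turning points as follows. The curve $v=0$ is $\{y=y'=0,\ q=q'=s\}$, and $\partial_y,\partial_{y'}$ are normal to $\partial\Omega$ at the origins. Then $\Pi=\{dq=dq'=0\}$. Near the origin, the family therefore satisfies
$$S\le c-c_1(y^2+y'^2)+c_2(q-q')^2,\qquad\text{and}\qquad S<c\ \text{ if }q=q'\ne0, \tag{7.1}$$
with constants $c_1,c_2>0$.

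Fix a small $\delta_1>0$. Given $\epsilon>0$, choose a small $r>0$ with $4c_2r^2<\min(\epsilon,c_1\delta_1^2)$. By compactness, there is $w>0$ such that $S\le c-w$ whenever $q=q'=\pm r$ and $|y|,|y'|\le\delta_1$.

Take points $(y_j,q_j)$, $0\le j\le k$, alternately near the two turning points, with $\mathbf y\in J=[-\delta_1,\delta_1]^{k+1}$ and $|q_j|\le r$. Join consecutive points by members of the family or their reverses, and concatenate. This gives a continuous family $X(\mathbf y,\mathbf q)\in\mathcal P$ whose action is at most
$$kc-c_1\sum y_j^2+c_2\sum(q_j-q_{j+1})^2. \tag{7.2}$$

**A nontrivial local class.** Let $X_0$ be the restriction of $X$ to $q_0=\dots=q_k$. It is a $(k+2)$-cube centred at $\gamma_+^k$. By (7.1), $\ell<kc$ away from its centre.

The map $X_0$ is differentiable at the centre. Indeed, $\gamma_+^k$ is smooth, and moving the junction times changes the first-order $H^1$ perturbation only at higher order. The differential is injective: a vector in its kernel has $q=0$ by considering the starting point, and then $\mathbf y=0$ by (7.2).

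The Hessian is nonpositive on the image of the differential, and $k+2=\bar i(\gamma^k_+)$. So this image is a complement of the positive subspace. In splitting coordinates, projection along the positive subspace maps $\{\ell<kc\}$ away from $0$, and its composition with $X_0$ has local degree $\pm1$. Hence $[X_0]\ne0$ in $C_{k+2}(\gamma_+^k)$.

**This class dies within $\epsilon$.** Join $\mathbf q=(-r,\dots,-r)$ to $(r,\dots,r)$ by changing one coordinate at a time, in order. Call this path $\Gamma$. Let $D$ be the cone, with vertex $0$, on the loop formed by $\Gamma$ and the diagonal. On $D$ we have $\sum(q_j-q_{j+1})^2\le4r^2$.

By (7.2), $X(J\times D)\subset\mathcal P^{kc+\epsilon}$ and $X(\partial J\times D)\subset\mathcal P^{kc}$. On $J\times\Gamma$, all but at most two segments have $q=q'=\pm r$. So the action there is at most $kc+4c_2r^2-(k-2)w$, which is less than $kc$ for large $k$.

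Thus $[X_0]=0$ in $H_*(\mathcal P^{kc+\epsilon},\mathcal P^{kc})$. Consequently, for every $\epsilon>0$ and all large $k$, the interval $(kc,kc+\epsilon)$ contains a critical value.

This is impossible. If $a_j$ is commensurable with $c$, the nonzero distances from $kc$ to points of $a_j\mathbb Z$ are bounded below. By recurrence, there are arbitrarily large $k$ with
$$\operatorname{dist}(kc,a_j\mathbb Z)>\tfrac12\operatorname{dist}(c,a_j\mathbb Z)>0$$
for all the remaining $j$. For these $k$ and a small fixed $\epsilon$, the interval $(kc,kc+\epsilon)$ contains no critical value. ∎
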